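\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\title{A uniform improvement of the probabilistic bound\\ for perfect hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_q$ be the optimal rate of perfect $q$-hash codes, let $p_q=q!/q^q$, and let $B_q=-\log_2(1-p_q)/(q-1)$ be the probabilistic lower bound. Li and Shi proved that $R_q>B_q$ for every $q\ge3$, by an explicit margin that falls to $\exp(-q^{2-o(1)})$ along the primes. They also proved $R_q\ge B_q+e^{-(2+\eta)q}$ beyond an unspecified threshold. We strengthen both statements by showing that $R_q\ge B_q+10^{-5}e^{-2q}$ for every $q\ge3$. We also show that, for every $q\ge3$, an inner code of length three already beats $B_q$. This is the shortest possible length when the coordinates are uniform. For powers of two we obtain $R_q\ge B_q+(1-o(1))p_q^2/(2\ln2)$. These proofs are elementary. Finally, for each $0<\alpha<1$, the best increment from pairwise uniform inner codes of length at most $e^{\alpha q}$ is shown to be $e^{(\alpha-3)q+o(q)}$.
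\end{abstract}

\section{Introduction}

A coordinate \emph{separates} $q$ words over $[q]=\{1,\dots,q\}$ if their entries there are all different. A set of words in $[q]^N$ is a \emph{perfect $q$-hash code} if any $q$ of its members are separated by some coordinate. With $M(N,q)$ the maximum size of such a code, put
\[
R_q=\limsup_{N\to\infty}\frac{\log_2M(N,q)}N,\qquad p_q=\frac{q!}{q^q},\qquad B_q=-\frac{\log_2(1-p_q)}{q-1}.
\]
The classical estimates are $B_q\le R_q\le qp_q$ \cite{FK,Ko}. See \cite{GR} for a refinement of the upper bound. Our subject is the increment $R_q-B_q$.

\subsection{Earlier lower bounds}

The known improvements on $B_q$ use concatenation. In this paper an \emph{inner code} of length $\ell$ is a nonempty finite multiset $C$ of words in $[q]^\ell$, so repeated words are allowed. Let $F(C)$ be the probability that $q$ independent uniform samples from $C$ are separated by no coordinate. Then
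\begin{equation}\label{eq:Phi}
R_q\ge\Phi(C):=-\frac{\log_2F(C)}{\ell(q-1)},
\end{equation}
and $\Phi(C)>B_q$ exactly when $F(C)<(1-p_q)^\ell$. We call $C$ \emph{pairwise uniform} if any two coordinates of a sample are uniformly distributed on $[q]^2$.

K\"orner and Marton \cite{KM} showed that $R_3>B_3$. Their bound was recently raised by Yuan and Zhu \cite{YZ}, Bhandari and Khetan \cite{BK}, and Sun and Ge \cite{SG}. Xing and Yuan \cite{XY} proved \eqref{eq:Phi}. With inner codes of length three or four and the asymptotic counts of \cite{Eb,EMM}, they obtained increments of order $p_q^3$ for all sufficiently large $q$, and they checked a finite list of small $q$. They conjectured that $R_q>B_q$ for all $q\ge3$, and that their short codes always witness this.

The closest work to ours is that of Li and Shi \cite{LS}, who proved the first half of this conjecture. Their Theorem~1.1 uses an inner code of length $2q+1$, and their Theorem~3.7 shortens it to at most $(1+o(1))q/\ln q$. Along the primes, the resulting increment is $\exp(-(1+o(1))q^2/\ln q)$. Their Theorem~1.2 uses simplex codes and gives
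\begin{equation}\label{eq:LS}
R_q\ge B_q+e^{-(2+\eta)q}\qquad(\eta>0,\ q\ge q_0(\eta)).
\end{equation}
The threshold $q_0(\eta)$ depends on the error term in Eberhard's theorem \cite{Eb}, and they raise the question of making it effective.

\subsection{Main results}

Our first theorem gives the exponent $2$ of \eqref{eq:LS}, without the loss $\eta$, for every alphabet size.

\begin{theorem}\label{thm:all}
For every integer $q\ge3$,
\[R_q\ge B_q+10^{-5}e^{-2q}.\]
\end{theorem}

In particular, \eqref{eq:LS} holds for all $q\ge\max\{3,12/\eta\}$. The constant is not optimized, and special codes do better for small $q$. The proof amplifies a very short inner code, whose existence is our second result.

\begin{theorem}\label{thm:three}
For every integer $q\ge3$ there is a pairwise uniform inner code $C$ of length three with
\[F(C)\le(1-p_q)^3-p_q^3/100.\]
No inner code of length one or two with uniformly distributed coordinates has $\Phi(C)>B_q$.
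\end{theorem}

Thus the length $q/\ln q$ of \cite{LS} can be replaced by $3$. This shows that short inner codes always suffice, as Xing and Yuan expected, although our codes are not the ones named in their conjecture.

For powers of two we obtain a larger increment.

\begin{theorem}\label{thm:two}
As $q\to\infty$ through powers of two,
\[R_q\ge B_q+\bigl(1-O(q^{-1/4})\bigr)\frac{p_q^2}{2\ln2}
=B_q+\Bigl(\frac\pi{\ln2}-o(1)\Bigr)qe^{-2q}.\]
\end{theorem}

The inner codes behind Theorems~\ref{thm:all} and~\ref{thm:two} are pairwise uniform and have length $e^{q+o(q)}$. The last theorem shows that, within this class, the exponent of the length cannot be lowered.

\begin{theorem}\label{thm:limit}
Fix $0<\alpha<1$. As $q\to\infty$, uniformly over pairwise uniform inner codes $C$ of length $2\le\ell\le e^{\alpha q}$,
\[\Phi(C)\le B_q+\ell e^{-3q+o(q)}.\]
\end{theorem}

The simplex codes of \cite[Theorem 1.3]{LS} attain this bound, so the best increment at length at most $e^{\alpha q}$ is $e^{(\alpha-3)q+o(q)}$. In particular, for $0<\eta<1$, an increment $e^{-(2+\eta)q}$ needs length at least $e^{(1-\eta-o(1))q}$. The bound in \cite[Remark 6.1]{LS} has half this exponent.

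As in \cite{XY,LS}, the gain comes from a parity constraint that separated columns satisfy. The use of simplex codes to repeat this gain many times is due to \cite{LS}. A parity check on one bit per symbol also appears, for a different hashing problem, in \cite{YZ}. We add two ingredients. First, we pass a binary code through a slightly noisy channel into $[q]$. This removes all dependence on the factorization of $q$, and reduces the required count to a three-term recurrence. Second, for Theorem~\ref{thm:two}, we randomize a partial spread so that second and third moments suffice.

Section~\ref{sec:prelim} contains the preliminaries. Sections~\ref{sec:three}--\ref{sec:limit} prove Theorems~\ref{thm:three}, \ref{thm:all}, \ref{thm:two} and~\ref{thm:limit}, in this order. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q\ge3$, $p=p_q$ and $K=\sqrt{2q+2}$. We use the standard estimates
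\[p^2\ge2\pi qe^{-2q},\qquad p\sim\sqrt{2\pi q}\,e^{-q},\qquad p_{q+1}\le p_q/2,\qquad 2^q\Big/\binom q{\lfloor q/2\rfloor}\le K.\]
We write $e_h$ for the $h$th elementary symmetric polynomial.

\subsection{Concatenation}

The following lemma is \cite[Lemma 2.3]{XY}. We repeat the short proof because we allow repeated words.

\begin{lemma}\label{lem:concat}
Inequality \eqref{eq:Phi} holds for every inner code. In particular, if $\kappa>0$ and $F(C)\le(1-p)^\ell\exp(-\kappa\ell p^2)$, then
\[R_q\ge B_q+\frac{\kappa p^2}{(q-1)\ln2}\ge B_q+9\kappa e^{-2q}.\]
\end{lemma}

\begin{proof}
We have $F=F(C)>0$, and we may assume $F<1$. Take $M=\lfloor F^{-N/(q-1)}\rfloor$ independent samples from $C^N$. The expected number of unseparated $q$-sets of samples is $\binom MqF^N\le M/6$. Deleting one sample from each leaves, for some outcome, at least $5M/6$ samples. For large $N$ these are distinct, since a $q$-set containing two equal words is unseparated. This gives \eqref{eq:Phi}. The last inequality uses $2\pi/\ln2>9$.
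\end{proof}

\subsection{Three binary-input channels}

Let $q\ge4$, and let $j\in\{0,1,2\}$ have the parity of $q$. Put
\[a=\frac{q-j}2,\qquad b=\frac{q+j}2,\qquad\beta=\frac ab,\qquad\delta=\frac{1-\beta}\beta=\frac{2j}{q-j}.\]
Let $\mu_x=1$ for $x\le a$ and $\mu_x=-\beta$ for $a<x\le q$. The channel $W_j$ maps a bit $z$ to $x\in[q]$ with probability $(1+(-1)^z\mu_x)/q$. This is a probability distribution because $\sum_x\mu_x=0$, and a uniform input gives a uniform output.

For $z\in\F_2^q$, let $p\,\omega(z)$ be the probability that independent uses of $W_j$ map the $q$ entries of $z$ to distinct symbols. With $\pi$ a uniform permutation of $[q]$,
\begin{equation}\label{eq:omega}
\omega(z)=\E_\pi\prod_{i=1}^q\bigl(1+(-1)^{z_i}\mu_{\pi(i)}\bigr)
=\sum_{S\subseteq[q]}\lambda_{|S|}(-1)^{\sum_{i\in S}z_i},
\end{equation}
where
\[P(t):=\sum_k\binom qk\lambda_kt^k=(1+t)^a(1-\beta t)^b.\]
Comparing coefficients in $(1+t)(1-\beta t)P'=-\beta qtP$ gives the Krawtchouk-type recurrence
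\begin{equation}\label{eq:rec}
\lambda_0=1,\quad\lambda_1=0,\quad(q-k)\lambda_{k+1}=-k\bigl((1-\beta)\lambda_k+\beta\lambda_{k-1}\bigr)\quad(1\le k\le q).
\end{equation}
At $k=q$ the left side is zero. In particular,
\[\lambda_2=-\frac\beta{q-1},\qquad\lambda_{q-1}=-\delta\lambda_q,\qquad\lambda_q=(-\beta)^b,\qquad|\lambda_q|=(1-j/b)^b\le e^{-j}.\]
Exchanging the two inputs of the channel multiplies $\lambda_k$ by $(-1)^k$. It does not affect the following bounds.

\begin{lemma}\label{lem:channel}
Let $q\ge6$.
\begin{enumerate}
\item[(i)] Both $\max\omega$ and $\sum_{k=0}^q\binom qk\lambda_k^2$ are at most $K$. If $j=1$, both are at most $e^{-1/2}K$.
\item[(ii)] $|\lambda_k|\le1/(q-1)$ for $1\le k\le q-1$.
\item[(iii)] If $j\ge1$ and $q\ge26$, then $|\lambda_{q-2}|\le|\lambda_q|/(q-1)$, and
\[|\lambda_k|\le\varepsilon_q:=\frac3{(q-1)(q-3)}\qquad(3\le k\le q-3).\]
\end{enumerate}
\end{lemma}

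\begin{proof}
(i) If $z$ has $h$ ones, then $\omega(z)=0$ for $h>b$. For $h\le b$,
\[\omega(z)=2^a(1+\beta)^h(1-\beta)^{b-h}\binom bh\Big/\binom qh.\]
Lowering $h$ by one multiplies this by $\frac jq\cdot\frac{q-h+1}{b-h+1}\le\frac{j(a+1)}q\le1$. Hence
\[\max\omega=\Bigl(1-\frac j{2b}\Bigr)^b2^q\Big/\binom qb\le e^{-j/2}2^q\Big/\binom qb.\]
For $j\le1$ the binomial coefficient is central. For $j=2$ it is $q/(q+2)>1/e$ times the central one. This bounds $\max\omega$. By Parseval's identity the sum in (i) equals $\E\omega^2$, which is at most $\max\omega$ because $\E\omega=1$.

(ii) By \eqref{eq:rec},
\begin{equation}\label{eq:fwd}
|\lambda_{k+1}|\le\max\{|\lambda_k|,|\lambda_{k-1}|\}\qquad(1\le k\le\lfloor q/2\rfloor).
\end{equation}
Read backwards, \eqref{eq:rec} says that $\lambda_{k-1}=-\delta\lambda_k-(1+\delta)\frac{q-k}k\lambda_{k+1}$. The absolute values of the two coefficients add up to $(1+\delta)q/k-1$. This is at most $1$ once $k\ge q/2+qj/(q-j)$, and therefore
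\begin{equation}\label{eq:bwd}
|\lambda_{k-1}|\le\max\{|\lambda_k|,|\lambda_{k+1}|\}\qquad(\lfloor q/2\rfloor+3\le k\le q-1).
\end{equation}
Put $\nu_i=\lambda_{q-i}/\lambda_q$. Then
\[\nu_1=-\delta,\qquad\nu_2=\delta^2-\frac{1+\delta}{q-1},\qquad\nu_{i+1}=-\delta\nu_i-\frac{(1+\delta)i}{q-i}\nu_{i-1}.\]
Either $\delta=0$ or $1/(q-1)\le\delta\le1$, so $-1/(q-1)\le\nu_2\le\delta^2$. Also $\delta|\lambda_q|\le2je^{-j}/(q-j)\le1/(q-1)$. Thus (ii) holds for $k=1,2,q-2,q-1$. Inequalities \eqref{eq:fwd} and \eqref{eq:bwd} give the other cases.

(iii) Now $\delta\le1/6$ and $\delta\le2.1j/(q-1)$, so $|\nu_2|\le1/(q-1)$. Next,
\[|\nu_3|\le\frac\delta{q-1}+\frac{7\delta}{3(q-2)}\le\frac{7j}{(q-1)(q-3)},\qquad
|\nu_4|\le\frac{|\nu_3|}6+\frac{7/2}{(q-1)(q-3)}\le\frac{7j}{(q-1)(q-3)}.\]
Since $7je^{-j}<3$, the bound holds for $k=q-3,q-4$. By \eqref{eq:rec}, $\lambda_3=2\beta(1-\beta)/((q-1)(q-2))$ and $|\lambda_4|\le3/((q-1)(q-3))$. Apply \eqref{eq:fwd} and \eqref{eq:bwd} again.
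\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

For $q\ge4$ choose three channels as follows.
\begin{itemize}
\item If $4\mid q$, take $W_0,W_0,W_0$.
\item If $q\equiv2\pmod4$, take $W_0,W_0,W_2$.
\item If $q$ is odd, take three copies of $W_1$, with the inputs exchanged if $b$ is odd.
\end{itemize}
Let $\omega_i$ and $\lambda_k^{(i)}$ belong to the $i$th channel, and put
\begin{equation}\label{eq:tau}
\tau_q=\sum_{k=1}^q\binom qk\lambda_k^{(1)}\lambda_k^{(2)}\lambda_k^{(3)}.
\end{equation}
The choices make the term $k=q$ positive. By \eqref{eq:omega}, if $z,z'\in\F_2^q$ are independent and uniform, then
\begin{equation}\label{eq:triple}
\E\,\omega_1(z)\omega_2(z')\omega_3(z+z')=1+\tau_q.
\end{equation}

\begin{lemma}\label{lem:tau}
We have $\tau_q\ge1/100$ for all even $q\ge4$ and all odd $q\ge15$. If $4\mid q$, then $\tau_q\ge1/2$.
\end{lemma}

\begin{proof}
\emph{Case 1: $4\mid q$.} Directly, $\tau_4=7/9$. For $q\ge8$ we have $\lambda_0=\lambda_q=1$, so Lemma~\ref{lem:channel}(i),(ii) gives $\tau_q\ge1-(K-2)/(q-1)\ge1/2$.

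\emph{Case 2: $q\equiv2\pmod4$ and $q\ge26$.} Let $m_k=\binom qk(\lambda_k^{(1)})^2$. Here $P(t)=(1-t^2)^{q/2}$ for the first channel. So $m_k=0$ for odd $k$, $m_q=1$, and $m_2=m_{q-2}=q/(2q-2)\le0.52$. Also $\lambda_q^{(3)}=(1-2/b)^b\ge(6/7)^{14}>0.115$. By Lemma~\ref{lem:channel},
\[\tau_q\ge0.115-\frac{1.04}{q-1}-K\varepsilon_q\ge0.115-0.042-0.039>0.01.\]

\emph{Case 3: $q$ is odd and $q\ge27$.} Here $\lambda_2=-1/(q+1)$, $\delta=2/(q-1)$ and $\lambda_q\ge(13/14)^{14}$. The terms $k=0,2$ contribute more than $1.4$ to the sum in Lemma~\ref{lem:channel}(i). We treat $k\ge q-2$, $k=2$ and $3\le k\le q-3$ separately, and obtain
\[\tau_q\ge\lambda_q^3\Bigl(1-\frac{8q+\binom q2}{(q-1)^3}\Bigr)-\frac{\binom q2}{(q+1)^3}-(e^{-1/2}K-1.4)\varepsilon_q.\]
The first term increases with $q$, and the two subtracted terms decrease. At $q=27$ the right side exceeds $0.043-0.016-0.016>0.01$.

\emph{Case 4: the eleven remaining values.} Evaluating \eqref{eq:tau} by \eqref{eq:rec} gives the following lower bounds.
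\begin{center}\small
\begin{tabular}{c|ccccc|cccccc}
\toprule
$q$&6&10&14&18&22&15&17&19&21&23&25\\
\midrule
$\tau_q\ge$&.025&.055&.072&.084&.091&.015&.020&.021&.024&.025&.027\\
\bottomrule
\end{tabular}
\end{center}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that $C$ is pairwise uniform of length three, and that all three coordinates separate $q$ samples with probability $(1+\tau)p^3$. Inclusion--exclusion gives
\begin{equation}\label{eq:three}
F(C)=(1-p)^3-\tau p^3.
\end{equation}
For the values of $q$ in Lemma~\ref{lem:tau}, take a uniform triple of bits with sum zero and send its entries through the three channels. The output has rational probabilities, so it defines an inner code. This code is pairwise uniform, and $\tau=\tau_q$ by \eqref{eq:triple}.

For odd $q\le13$ take $C=\{(x,y,x+y):x,y\in\Z/q\Z\}$. Then $1+\tau=T_qq^q/(q!)^2$, where $T_q$ is the number of transversals of the cyclic Latin square. For $q=3,5,7,9,11,13$ these numbers are $3$, $15$, $133$, $2025$, $37851$ and $1030367$ \cite{MMW}. In each case $\tau>1$.

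Finally, consider codes with uniform coordinates. For length one, $F=1-p$. For length two, the joint distribution is $A/q$ with $A$ doubly stochastic, and $F=1-2p+p\per A$. The Egorychev--Falikman theorem \cite{Eg,Fa} states that $\per A\ge q!/q^q$. Hence $F\ge(1-p)^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

For $q\le13$, the codes of Section~\ref{sec:three} satisfy $\tau p\ge10^{-5}$. Indeed, $p_{13}>2\cdot10^{-5}$ handles odd $q$ and multiples of $4$, and the table handles $q=6,10$. By \eqref{eq:three}, Lemma~\ref{lem:concat} applies with $\kappa=\tau p/3$, which suffices.

From now on let $q\ge14$, and put $\theta=p/(1-p)$. Since $p_{14}<7.9\cdot10^{-6}$,
\begin{equation}\label{eq:small}
\theta K^2\le2.4\cdot10^{-4},\qquad\theta K^3\le0.002.
\end{equation}

\subsection{The inner code}

Choose $n=2^d$ so that $\ell=3n$ and $\Lambda=\ell\theta$ satisfy $0.003<\Lambda\le0.006$. By \eqref{eq:small}, $\ell\ge K^3$.

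The coordinates are the $\ell$ vectors $v\in\F_2^{d+2}$ whose first two entries are not both zero. These two entries divide the coordinates into three classes, which we match with the three channels of Section~\ref{sec:three}. To sample a word of $C$, choose $u\in\F_2^{d+2}$ uniformly. Then send each bit $u\cdot v$, independently, through the channel of $v$.

Sample $q$ words, and let $z_v=(u_1\cdot v,\dots,u_q\cdot v)$. Put $g_v=\omega_i(z_v)-1$, where $i$ is the class of $v$. Conditioning on $u_1,\dots,u_q$ gives
\begin{equation}\label{eq:product}
F(C)=(1-p)^\ell\,\E\prod_v(1-\theta g_v).
\end{equation}
By Lemma~\ref{lem:channel}(i),
\[\E g_v=0,\qquad-1\le g_v\le K,\qquad\E g_v^2\le K,\qquad\E g_v^4\le K^3.\]
If $v$ is outside the span of some other coordinates, then $g_v$ is independent of the corresponding variables. Exactly $n^2$ triples of coordinates have sum zero, and each meets all three classes. Hence, by \eqref{eq:triple},
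\begin{equation}\label{eq:low}
\E e_1(g)=\E e_2(g)=0,\qquad\E e_3(g)=n^2\tau_q=\ell^2\tau_q/9.
\end{equation}

\begin{lemma}\label{lem:fourth}
Let $G=\sum_vg_v$ and $H=\sum_vg_v^2$. Then
\[\E G^4\le1.04\ell^3+8\ell^2K^2,\qquad\E H^2\le2\ell^2K^2.\]
\end{lemma}

\begin{proof}
Pairwise independence gives $\E H^2\le\ell^2K^2+\ell K^3\le2\ell^2K^2$.

Expand $G^4$ over ordered quadruples of coordinates. Only four types contribute. Four equal coordinates give at most $\ell K^3\le\ell^2K^2$ in total. Two equal pairs give at most $3\ell^2K^2$.

The third type is $g_v^2g_{v'}g_{v''}$ with $v+v'+v''=0$. There are $36n^2=4\ell^2$ such terms. Each has expectation at most $K^2$, since $|\E(g_{v'}g_{v''}\mid z_v)|\le K$ by Cauchy--Schwarz.

The last type consists of four distinct coordinates, each in the span of the other three. These have rank three and sum zero, so there are at most $\ell^3$ such terms. By \eqref{eq:omega}, H\"older's inequality and Lemma~\ref{lem:channel}, each has expectation at most
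\[\max_i\sum_{k\ge1}\binom qk(\lambda_k^{(i)})^4\le1+\frac K{(q-1)^2}\le1.04.\qedhere\]
\end{proof}

\subsection{The failure probability}

For $0\le t\le1$ let $\phi(t)=\prod_v(1-t\theta g_v)$ and $r_v=g_v/(1-t\theta g_v)$. Then
\[0<\phi(t)\le e^\Lambda<1.01,\qquad\phi^{(4)}(t)=24\,\theta^4\phi(t)\,e_4(r).\]
Let $P_h=\sum_vr_v^h$. Since $P_3^2\le P_2P_4$, we have $8|P_1P_3|\le4P_1^2P_2+4P_4$. Newton's identity therefore gives
\[24e_4(r)=P_1^4-6P_1^2P_2+3P_2^2+8P_1P_3-6P_4\le P_1^4+3P_2^2.\]
By \eqref{eq:small}, $|r_v|\le1.001|g_v|$ and $|P_1-G|\le1.001\Lambda K^2$. Using $(x+y)^4\le2x^4+125y^4$ and $\ell\ge K^3$, we get
\[P_1^4\le2G^4+K^8\le2G^4+\ell^2K^2,\qquad3P_2^2\le3.1H^2.\]
So Lemma~\ref{lem:fourth} yields
\[\E\phi^{(4)}(t)\le1.01\,\theta^4(2.1\ell^3+24\ell^2K^2)\qquad(0\le t\le1).\]
Now apply Taylor's formula with integral remainder, together with \eqref{eq:low}, \eqref{eq:small} and Lemma~\ref{lem:tau}:
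\begin{align*}
\E\phi(1)&\le1-\ell^2\theta^3\Bigl(\frac{\tau_q}9-0.089\Lambda-1.01\theta K^2\Bigr)\\
&\le1-\ell\theta^2\Lambda(0.00086-0.089\Lambda)\le1-1.7\cdot10^{-6}\,\ell p^2.
\end{align*}
For the last step, the concave function $\Lambda(0.00086-0.089\Lambda)$ need only be checked at $0.003$ and $0.006$. By \eqref{eq:product}, Lemma~\ref{lem:concat} applies with $\kappa=1.7\cdot10^{-6}$. Since $9\kappa>10^{-5}$, Theorem~\ref{thm:all} follows.\qed

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Let $q=2^k$ be large, and use the alphabet $\F_2^k$. Choose a power of two $Q$ such that
\[q^{1/4}<y:=Q^2p\le4q^{1/4}.\]
Thus $Q=p^{-1/2}q^{O(1)}$. Put
\[m=Q/q,\qquad P=mp,\qquad\Gamma=qmp^2,\qquad\text{so that}\quad P^3=\Gamma y/q^3,\quad y^2/Q^2=Q\Gamma.\]

\subsection{A random partial spread}

Regard $V=\F_Q$ as a vector space over $\F_2$, and identify it with $\F_2^k\times\F_m$. Fix a linear surjection $\sigma\colon\F_m\to\F_2^k$. For $\xi\in\F_m$ let $L_\xi(x,x')=x+\sigma(\xi x')$. This is the standard construction of a partial spread: for $\xi\ne\xi'$, the map $(L_\xi,L_{\xi'})$ is onto $(\F_2^k)^2$.

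Say that a map on $V$ separates $Y\in V^q$ if the $q$ entries of $Y$ have distinct images. Let $A$ be a uniformly random $\F_2$-linear automorphism of $V$, and define
\[w(Y)=\Prb_A(\text{some }L_\xi A\text{ separates }Y).\]

\begin{lemma}\label{lem:w}
For uniform $Y\in V^q$,
\[P-\tbinom m2p^2\le\E w\le P,\qquad\Var w=O(\sqrt q\,\Gamma),\qquad\E w^3=O(P^3).\]
If $Y$ is instead uniform among the tuples with sum zero, then $qP-(qP)^2/2\le\E w\le qP$.
\end{lemma}

\begin{proof}
Fix $A$. For uniform $Y$, the $m$ separation events are pairwise independent and have probability $p$. For $Y$ uniform with sum zero, any two image tuples are independent and uniform among the tuples with sum zero. The elements of $\F_2^k$ sum to zero, so each event now has probability $qp$. The first two Bonferroni inequalities give both estimates for $\E w$.

Let $M_1,M_2,M_3$ be independent uniform linear surjections $V\to\F_2^k$. By the union bound, $w(Y)\le m\Prb(M_1\text{ separates }Y)$. Hence, for $h=2,3$,
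\[\E w^h\le m^h\,\Prb(M_1,\dots,M_h\text{ all separate }Y).\]
Let $R$ be the space of tuples $(c_1,\dots,c_h)\in(\F_2^k)^h$ such that the functional $\sum_ic_i\cdot M_i$ vanishes, and let $r=\dim R$. For unrestricted uniform linear maps, $r_0$ given independent tuples all lie in $R$ with probability $Q^{-r_0}$. Such maps are all surjective with probability at least $1/2$. Therefore
\begin{equation}\label{eq:rank}
\Prb(r\ge r_0)\le2(q^h/Q)^{r_0}.
\end{equation}

Fix the maps, and let $R_i$ be the projection of $R$ to the $i$th factor. For uniform $z\in V$, the tuple $(M_1z,\dots,M_hz)$ is uniform on $R^\perp$. Given the values $c\cdot M_iz$ for all $i$ and all $c\in R_i$, the vectors $M_iz$ are independent, and each is uniform on a coset of $R_i^\perp$. Condition on these values for every entry of $Y$, and put $s=|R_i|\le2^r$. Then $M_i$ separates $Y$ with probability at most
\[p\cdot\frac{s^q\,((q/s)!)^s}{q!}\le p(q+1)^{s-1}.\]
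Here we used that the balanced multinomial coefficient is the largest one.

So the probability that all $h$ maps separate $Y$ is $p^h$ if $r=0$, and at most $q^{O(1)}p^h$ if $r\le4$. It is at most $p$ in every case. If $h=2$ and $r=1$, the two maps share exactly one bit, and the probability equals $p^2\,2^q/\binom q{q/2}\le Kp^2$. By \eqref{eq:rank}, the case $r\ge5$ contributes at most $q^{O(1)}p^{7/2}$ in total. It follows that $\E w^3=O(P^3)$ and
\[\E w^2\le P^2\bigl(1+O(q^2K/Q)\bigr)=P^2+O(\sqrt q\,\Gamma).\]
Since $(\E w)^2\ge P^2-P^3$, the bound for the variance follows.
\end{proof}

\subsection{The failure probability}

Let $v$ range over representatives of the $n=Q+1$ one-dimensional subspaces of $\F_Q^2$. Choose independent copies $A_v$ of $A$. The inner code $C$ has one word for each $u\in\F_Q^2$, with entry $L_\xi A_v(u\cdot v)$ in the coordinate $(v,\xi)$. Its length is $\ell=nm$.

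For independent uniform $u_1,\dots,u_q$, the tuples $Y_v=(u_1\cdot v,\dots,u_q\cdot v)$ are uniform and pairwise independent. Put $f=w+w^2/2$ and $S=\sum_vf(Y_v)$. Since $1-w\le e^{-f}$, averaging over the maps $A_v$ gives
\[\E F(C)=\E\prod_v\bigl(1-w(Y_v)\bigr)\le\E e^{-S}.\]
Write $\bar S=\E S$. We have $\E f=\E w+\frac12(\E w)^2+\frac12\Var w$ and $\Var f\le\E f^2-(\E w)^2$. So Lemma~\ref{lem:w} gives $\bar S=O(y/q)$ and
\begin{equation}\label{eq:meanvar}
\begin{aligned}
\bar S&\ge-\ell\ln(1-p)+\tfrac n2\Var w-O(nP^3),\\
\Var S&\le n\Var w+O(nP^3).
\end{aligned}
\end{equation}

Let $\mathcal K$ be the event $u_1+\dots+u_q=0$, which has probability $Q^{-2}$. Given $\mathcal K$, each $Y_v$ is uniform among the tuples with sum zero. Put $X=S-\bar S$ and $T=\E(X\mid\mathcal K)$. Since $nqP=y(1+1/Q)$ and $w\le f\le3w/2$, Lemma~\ref{lem:w} shows that
\[(1-O(1/q))\,y\le T\le2y.\]

Let $\psi(x)=e^{-x}-1+x$. As $X\ge-\bar S\ge-1$, we have both
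\[\psi(X)\le e^{\bar S}X^2/2\qquad\text{and}\qquad\psi(X)\le|X|\le X+2\bar S.\]
Use the second bound on $\mathcal K$ and the first off $\mathcal K$. By Jensen's inequality, $\mathcal K$ contributes at least $T^2/Q^2$ to $\E X^2=\Var S$. Therefore
\[\E\psi(X)\le\frac{e^{\bar S}}2\Var S-\frac{T^2}{2Q^2}+O\Bigl(\frac y{Q^2}\Bigr).\]
Now $\ln\E e^{-S}\le-\bar S+\E\psi(X)$. Inserting \eqref{eq:meanvar} and $y^2/Q^2=Q\Gamma$ gives
\[\ln\E F(C)\le\ell\ln(1-p)-\frac{n\Gamma}2\bigl(1-O(1/y)\bigr)+\frac{e^{\bar S}-1}2\,n\Var w+O(nP^3).\]
The last two terms are $O(n\Gamma y/\sqrt q)$. Both $1/y$ and $y/\sqrt q$ are $O(q^{-1/4})$, and $n\Gamma=q\ell p^2$. So for some choice of the maps $A_v$, Lemma~\ref{lem:concat} applies with $\kappa=(1-O(q^{-1/4}))q/2$. This proves Theorem~\ref{thm:two}.\qed

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

Let $c_1,\dots,c_q$ be independent samples from a pairwise uniform code $C$. For a set $J$ of coordinates, let $E_J$ be the event that every coordinate in $J$ separates them, and put $t_J=\Prb(E_J)$.

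We use \cite[Lemma 2.6]{LS}, a form of Luria's entropy bound \cite{Lu}. It states that, for fixed $|J|\ge3$ and uniformly over pairwise uniform codes,
\begin{equation}\label{eq:entropy}
t_J\le e^{o(q)}p^{|J|}.
\end{equation}
For $|J|=2$ we simply have $t_J=p^2$. The lemma is stated for codes without repeated words, but it extends to multisets. To see this, number the words in base $q$. For each digit $e$ of the number, append three coordinates $(x,x',x+x'+e)$, where $x,x'$ range freely over $\Z/q\Z$. The new code is pairwise uniform, has distinct words, and has the same $t_J$.

\begin{lemma}\label{lem:cond}
For fixed $|J|\ge2$, uniformly over $C$ and its words $c$,
\[\Prb(E_J\mid c_1=c)\le e^{o(q)}p^{|J|}.\]
\end{lemma}

\begin{proof}
Mix the distribution of $C$ on the coordinates $J$ with the uniform distribution on $[q]^J$, giving the latter weight $1/q$. The mixture is pairwise uniform. Its value of $t_J$ is at least $q^{-|J|-1}(1-1/q)^{q-1}\Prb(E_J\mid c_1=c)$. Apply \eqref{eq:entropy} to the mixture.
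\end{proof}

\begin{lemma}\label{lem:bessel}
For fixed $h\ge3$, uniformly over $C$ and sets $J$ of size $h-1$,
\[\sum_{v\notin J}|t_{J\cup\{v\}}-pt_J|\le e^{o(q)}p^h.\]
\end{lemma}

\begin{proof}
Let $c$ be a sample from $C$, and let $Z$ be its restriction to $J$. Define
\[a_v(z,x)=q\,\Prb(c(v)=x\mid Z=z)-1,\qquad\rho_v(z)=\max_x|a_v(z,x)|.\]
For fixed $x$, the functions $q\mathbf 1_{c(v)=x}-1$ are orthogonal as $v$ varies, and have squared norm $q-1$. Their projections onto the space of functions of $Z$ are the $a_v(Z,x)$. This space has dimension at most $q^{h-1}$. Applying Bessel's inequality to each vector of an orthonormal basis, and summing over $x$, we obtain
\begin{equation}\label{eq:bessel}
\sum_{v\notin J}\E\rho_v(Z)^2\le q^{h+1}.
\end{equation}

Fix $v$, and let $Z_i$ be the restriction of $c_i$ to $J$. With $\pi$ a uniform permutation,
\[\Prb(E_{\{v\}}\mid Z_1,\dots,Z_q)=p\,\E_\pi\prod_i\bigl(1+a_v(Z_i,\pi(i))\bigr).\]
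The linear terms of the product have mean zero, because $\sum_xa_v(z,x)=0$. Let $\mathcal G$ be the event that $\rho_v(Z_i)\le1/q$ for all $i$. On $\mathcal G$, the conditional probability differs from $p$ by at most
\[p\Bigl(\sum_i\rho_v(Z_i)\Bigr)^2\le pq\sum_i\rho_v(Z_i)^2.\]
By Lemma~\ref{lem:cond}, the event $\mathcal G$ therefore contributes at most $e^{o(q)}p^h\E\rho_v^2$ in absolute value to
\[t_{J\cup\{v\}}-pt_J=\E\,\mathbf 1_{E_J}(\mathbf 1_{E_{\{v\}}}-p).\]
Its complement contributes at most
\[\Prb(E_{J\cup\{v\}}\setminus\mathcal G)+p\,\Prb(E_J\setminus\mathcal G)\le q\,\Prb(\rho_v>1/q)\,e^{o(q)}p^h\le e^{o(q)}p^h\E\rho_v^2,\]
by Lemma~\ref{lem:cond} and Markov's inequality. Sum over $v$ and use \eqref{eq:bessel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $U_h=\sum_{|J|=h}(t_J-p^h)$, so that $U_1=U_2=0$. Summing Lemma~\ref{lem:bessel} over $J$ gives
\[|U_h|\le\ell p\,|U_{h-1}|+\ell^{h-1}p^he^{o(q)}.\]
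Since $\ell p\to0$, induction shows that $|U_h|\le\ell^2p^3e^{o(q)}$ for each fixed $h$.

Fix an odd integer $h_0$ with $(1-\alpha)(h_0+1)>3$. Apply the Bonferroni inequalities to $C$, and also to $\ell$ independent events of probability $p$. This gives
\[F(C)\ge(1-p)^\ell-(\ell p)^{h_0+1}-\sum_{h=3}^{h_0}|U_h|\ge(1-p)^\ell-\ell^2p^3e^{o(q)}.\]
The last term tends to zero, and $(1-p)^\ell\to1$. Taking logarithms yields $\Phi(C)\le B_q+\ell p^3e^{o(q)}$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Our results fall short of two natural goals. First, they do not improve the exponent $2$. It remains open whether $\liminf q^{-1}\ln(R_q-B_q)>-2$ \cite[Problem 8.1]{LS}. Theorem~\ref{thm:limit} rules out a positive answer only from pairwise uniform inner codes of length at most $e^{\alpha q}$ with $\alpha<1$. Second, Theorem~\ref{thm:three} does not prove the second assertion of the Xing--Yuan conjecture as stated, since that assertion concerns specific codes.

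The constant in Theorem~\ref{thm:two} has a heuristic explanation. A column sums to zero with probability $1/q$, and it is then separated with probability $qp$. If the columns behaved independently given their sums, Jensen's inequality would give $F(C)\ge(1-qp)^{\ell/q}$. This corresponds to the increment $(1+o(1))p^2/(2\ln2)$, which Theorem~\ref{thm:two} attains. We have no proof that other mechanisms cannot do better.

\begin{problem}
Is $\sup_C\Phi(C)\le B_q+(1+o(1))p_q^2/(2\ln2)$, where $C$ ranges over all inner codes of all lengths?
\end{problem}

\end{document}
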